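\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{step #1: }\textit{#2}\par\smallskip\noindent\ignorespaces}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}\newcommand{\Rp}{\mathbb R_+^*}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}\newcommand{\cB}{\mathcal B}
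\newcommand{\Sym}{\mathfrak S}\newcommand{\ot}{\otimes}\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}\newcommand{\actson}{\curvearrowright}
\newcommand{\op}{\mathrm{op}}\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\RF}{RFBimod}
\DeclareMathOperator{\Factor}{Factor}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[Weakly cancellative endomorphism semigroups]{Type II$_1$ factors with arbitrary weakly cancellative endomorphism semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deprez showed that every countable left cancellative monoid is the endomorphism semigroup of a type II$_1$ factor whose right-finite bimodules are all direct sums of endomorphisms. We show that, in every cardinality, the monoids with this property are exactly the weakly cancellative ones. This follows from an intrinsic description of the tensor categories of right-finite bimodules of arbitrary II$_1$ factors. For separable factors, we extend Deprez's theorem to uncountable semigroups of trace scaling embeddings. As a result, the one-sided fundamental groups of separable II$_1$ factors are exactly $\Rp$ and the analytic semirings in $[1,\infty)$. Each of these semirings occurs together with every countable weakly cancellative endomorphism semigroup.
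\end{abstract}
\maketitle

\section*{Introduction and Overview of the paper}
In \cite[section 10]{Io}, Ioana proposed to study a type II$_1$ factor $M$ through its embeddings into its own amplifications. The monoid $\End(M)$ consists of the unital normal $*$-homomorphisms $M\to M$, up to unitary conjugacy. The one-sided fundamental group $\cF_s(M)$ is the set of $t>0$ such that $M$ embeds unitally in $M^t$. Both can be read off from the tensor category $\RF(M)$ of non-zero $M$-$M$ bimodules of finite right dimension: the first lists the objects of dimension $1$, and the second lists all dimensions. We order the tensor product so that it corresponds to composition of embeddings. Ioana observed that $\cF_s(M)$ is either $\Rp$ or a \emph{semiring in $[1,\infty)$}. By this we mean a subset of $[1,\infty)$ that contains $1$ and is closed under sums and products.

Our starting point is the theorem of Deprez \cite[theorems 4.1 and 6.1]{De}. For a probability measure preserving (p.m.p.) action $\Lambda\actson Y$, let $\Factor(\Lambda\actson Y)$ be the monoid of equivariant p.m.p.\ maps $Y\to Y$. Deprez constructs a separable II$_1$ factor with $\End(M)=\Factor(\Lambda\actson Y)^{\op}$, all of whose right-finite bimodules are direct sums of endomorphisms. This covers all countable left cancellative monoids. Popa and Vaes \cite[theorem 8.1]{PV22} gave a simpler construction and realized the monoid of self-embeddings of any countable structure. They also realized every countable semiring in $[1,\infty)$ as $\cF_s(M)$, see \cite[theorem C]{PV22}. Building on these works, Vaes \cite{Va} obtained all second countable locally compact groups as outer automorphism groups. Computations for factors with property (T) appear in \cite{CIOS}.

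The monoids of Deprez and of Popa and Vaes are left cancellative. The condition that is really forced is weaker, and it is left-right symmetric. A monoid is \emph{weakly cancellative} (see \cite{Pe}) if
\[rs=rs'\ \text{ and }\ st=s't\qquad\Longrightarrow\qquad s=s'.\]
This class contains the left cancellative monoids, the right cancellative monoids and their direct products. In theorem \ref{thm:class} we prove the following, for a monoid $S$ and a proper subset $\cF\subset\Rp$.
\begin{itemize}
\item There is a II$_1$ factor with $\End(M)\cong S$ and $\cF_s(M)=\cF$ if and only if $S$ is weakly cancellative and $\cF$ is a semiring in $[1,\infty)$.
\item When $S$ is countable, there is a separable such factor if and only if, in addition, $\cF$ is an analytic set.
\end{itemize}
In particular, the one-sided fundamental group of a separable factor need not be Borel. For a countable monoid without a zero element, weak cancellation is necessary whatever $\cF_s(M)$ is (proposition \ref{prop:zero}).

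These statements come from two realization theorems. The first one, theorem \ref{thm:main}, determines all values of Ioana's third invariant. The categories $\RF(M)$ are exactly the complete W$^*$-tensor categories with a multiplicative trace that satisfies one commuting square identity. There is no hypothesis of countability, semisimplicity or duality. The second one, theorem \ref{thm:sep}, gives separable factors with uncountably many irreducible bimodules and uncountably many dimensions. It realizes
\[T\times\Factor(\Lambda\actson Y)^{\op}\times S\]
as the monoid of all irreducible right-finite bimodules. Here $T$ is any countable weakly cancellative monoid, $S$ is any closed submonoid of $\Rp\times\Inj(\N)$, and the dimension is the coordinate in $\Rp$. Deprez's theorem is the case where $T$ and $S$ are trivial.

Two problems are not settled here. When $\cF_s(M)=\Rp$, our description of the possible $\End(M)$ is in terms of categories, and not of the multiplication table alone. We also do not determine which uncountable monoids occur for separable factors.

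Let us describe the method. We start from a factor that has the desired embeddings and remove the others by amalgamation. To many subalgebras $B$ we attach rigid factors that do not embed into each other. By \cite{IPP}, an embedding $\theta$ has to send each of these factors into itself, up to a coefficient algebra and a unitary. All of them contain one subfactor $A$, which makes the unitaries agree. Hence $\theta$ preserves every $B$. Taking for $B$ the algebras $W^*(A,v)$, $W^*(A,w)$ and $W^*(A,vuw)$, with $v,w$ free Haar unitaries, we can then read off $\theta(u)$ from a computation with words.

Several ideas are borrowed. Amalgamated free products were used to prescribe outer automorphism groups in \cite{IPP}, and finite categories of finite index bimodules in \cite{FR}. Embeddings of amalgams of property (T) factors are studied in \cite{FIT}. Actions of standard invariants and of categories on free products go back to \cite{Po95,Ya}; see \cite{GY} for uncountable rigid categories. We distinguish our rigid factors by the separability argument of Popa and Ozawa (see \cite{Oz}) and, in large cardinalities, by stationary sets, as in the work of Eklof and Shelah on almost free groups (see \cite{EM}). The use of infinite measure preserving actions to produce scaling constants comes from \cite{PV10a}.

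Section \ref{sec:prelim} contains preliminaries on bimodules. In section \ref{sec:groups} we construct the rigid factors, and in section \ref{sec:tower} we prove the rigidity theorem outlined above. We apply it to tensor categories in section \ref{sec:main} and to measure scaling maps in section \ref{sec:scale}. Section \ref{sec:ex} contains the results on semigroups.

\section{Preliminaries and Notations}\label{sec:prelim}
Every von Neumann algebra comes with a faithful normal semifinite trace $\Tr$, written $\tau$ when it is a state. Inclusions are unital and trace preserving, and $E_\cD$ is the trace preserving conditional expectation onto $\cD$. We write $\cP^\infty=\cB(\ell^2)\ot\cP$. Separable means with separable predual, and this is only assumed when we say so.

\subsection{Right-finite bimodules}
Let $Q$ be a II$_1$ factor. A \emph{stable embedding} of $Q$ in $\cP$ is a non-zero normal $*$-homomorphism $\theta:Q\to\cP^\infty$ with $\Tr\theta(1)<\infty$. The bimodules $H_\theta=\theta(1)(\ell^2\ot L^2\cP)$ are exactly the non-zero right-finite $Q$-$\cP$ bimodules. The bimodule maps $H_\psi\to H_\theta$ are the \emph{intertwiners}, i.e.\ the $w\in\theta(1)\cP^\infty\psi(1)$ with $\theta(x)w=w\psi(x)$ for all $x\in Q$. We call $\theta$ and $\psi$ equivalent if $H_\theta\cong H_\psi$.

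For a $Q$-$\cP$ bimodule $H$ and a subalgebra $\cD\subset\cP$, let $H[\cD]$ be the closed span of the right-finite $Q$-$\cD$ subbimodules of $H$. Bounded bimodule maps respect these subspaces. We say that $H$ is \emph{carried by} a family of subalgebras $\cD_j$ if the sets $H[\cD_j]\cP$ span a dense subspace. This passes to $Q$-$\cP$ subbimodules.

A non-zero right-finite $Q$-$\cD$ subbimodule of $H_\theta$ is a copy of $H_\psi$, for a stable embedding $\psi$ in $\cD$. Its inclusion is left multiplication by a vector $\xi\in L^2(\cP^\infty)$ with $\theta(x)\xi=\xi\psi(x)$. Taking polar parts as in \cite[theorem 2.1]{Po06}, we see that $\theta$ is carried by $\cD$ if and only if $\theta(1)$ is the supremum of the left supports of intertwiners from stable embeddings in $\cD$ to $\theta$.

The next two lemmas are standard in intertwining theory.

\begin{lemma}\label{lem:wm}
For a $Q$-$\cD$ bimodule $K$ and a $\cD$-$\cR$ bimodule $L$, we have $(K\ot_\cD L)[\cR]\subset K[\cD]\ot_\cD L$.
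\end{lemma}
\begin{proof}
We may assume that $K[\cD]=0$. Suppose that $f$ is the projection onto a non-zero right-finite subbimodule of $K\ot_\cD L$. On the commutant of the right $\cD$-action on $K$, the formula $T\mapsto\Tr(f(T\ot1)f)$ defines a non-zero normal positive functional that is invariant under $\cU(Q)$. Its density commutes with $Q$ and has a non-zero spectral projection of finite trace. This contradicts $K[\cD]=0$.
\end{proof}

\begin{lemma}\label{lem:inter}
Let $\theta,\psi$ be stable embeddings in $\cD\subset\cP$. If $\big(H_\theta\ot_\cD(L^2\cP\ominus L^2\cD)\big)[\cD]=0$, then every intertwiner $w\in\cP^\infty$ from $\psi$ to $\theta$ belongs to $\cD^\infty$.
\end{lemma}
\begin{proof}
The element $w-E_{\cD^\infty}(w)$ defines a $Q$-$\cD$ bimodule map from $H_\psi$ to this tensor product.
\end{proof}

\subsection{Amalgamated free products}
Let $\cP=\cP_1*_\cD\cP_2$. The decomposition of $L^2\cP$ into reduced words gives bimodules $L,L'$ such that
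\begin{align}
L^2\cP&\cong L^2\cP_1\ot_\cD L&&\text{as $\cP_1$-$\cP_2$ bimodules,}\notag\\
L^2\cP\ominus L^2\cP_1&\cong L^2\cP_1\ot_\cD(L^2\cP_2\ominus L^2\cD)\ot_\cD L'&&\text{as $\cP_1$-$\cP_1$ bimodules.}\label{eq:compl}
\end{align}
By the first formula and lemma \ref{lem:wm}, every $Q$-$\cP_1$ bimodule $K$ satisfies
\begin{equation}\label{eq:cross}
(K\ot_{\cP_1}L^2\cP)[\cP_2]\subset\overline{\operatorname{span}}\,K[\cD]\cP.
\end{equation}

Fix an algebra $C$. We call an inclusion $\cD\subset\cP$ with $C\subset\cD$ \emph{coarse over $C$} if the $\cD$-$\cD$ bimodule $L^2\cP\ominus L^2\cD$ is contained in one of the form $K\ot_CL$. Such bimodules are stable under direct sums, restrictions and tensor products on either side. So a composition of coarse inclusions is coarse, also when there is an infinite sequence of them. By \eqref{eq:compl}, if $\cD\subset\cP_2$ is coarse, then so is $\cP_1\subset\cP_1*_\cD\cP_2$. Likewise, the free product over $\cD$ of any family of coarse extensions is a coarse extension of $\cD$ and of each member of the family.

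\begin{lemma}\label{lem:coarse}
Let $\cD\subset\cP$ be coarse over $C$, and assume that $Q$ has no stable embedding in $C$.
\begin{enumerate}
\item $(K\ot_\cD L^2\cP)[\cR]\subset K$ for every $Q$-$\cD$ bimodule $K$ and every $\cR\subset\cD$.
\item All intertwiners in $\cP^\infty$ between stable embeddings of $Q$ in $\cD$ belong to $\cD^\infty$.
\item A stable embedding of $Q$ in $\cP$ that is carried by $\cD$ is equivalent to a stable embedding in $\cD$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $K'[C]=0$ for every $Q$-$C$ bimodule $K'$. So (1) follows from lemma \ref{lem:wm}, and (2) from lemma \ref{lem:inter}. For (3), take a non-zero partial isometry $w$ that intertwines a stable embedding in $\cD$ with $\theta$. By (2), $w^*w\in\cD^\infty$, so $\theta(\cdot)ww^*$ is equivalent to a stable embedding in $\cD$. A maximal orthogonal family of such summands is countable and exhausts $\theta$.
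\end{proof}

\section{Countably Kazhdan groups}\label{sec:groups}
\begin{definition}
A group is \emph{countably Kazhdan} if each of its countable subsets is contained in a subgroup with property (T).
\end{definition}

We use the following theorem of \cite{IPP}, in the form of \cite[theorem 5.4]{PV10b}. Let $R=R_1*_{R_0}R_2$ have finite trace, and let $m_\rho$ be the completely positive map that multiplies reduced words of length $k$ by $\rho^k$. Let $Q\subset pRp$. \emph{If there are $0<\rho<1$ and $\delta>0$ with $\tau(u^*m_\rho(u))\geq\delta$ for all $u\in\cU(Q)$, then $Q\prec_RR_1$ or $Q\prec_RR_2$.} Separability is not needed. Indeed, in a counterexample we could close a countable set under the algebraic operations, the expectations onto the $R_i$, approximation by words, and the choice of unitaries that witness $Q\not\prec R_i$ in Popa's criterion. This would produce a separable counterexample.

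\begin{lemma}\label{lem:locate}
Let $\Lambda$ be a countably Kazhdan icc group and let $\cP$ be a factor. Assume that $\cP$ is generated by an increasing sequence $\cP_1\subset\cP_2\subset\cdots$, or that $\cP=\cP_1*_\cD\cP_2$. Then every stable embedding $\theta$ of $Q=L\Lambda$ in $\cP$ is carried by the family $(\cP_i)_i$.
\end{lemma}
\begin{proof}
It suffices to find $i$ with $H_\theta[\cP_i]\neq0$, because we can apply this to the orthogonal complement of the carried part. In the first case, put $\cD=\cP_1$. Since $\cP$ is a factor, we may assume that $p=\theta(1)$ lies under a projection $q\in\cD^\infty$ of finite trace.

Let $\phi_n$ be a sequence of unital trace preserving completely positive maps on a tracial algebra containing $\theta(Q)$, tending pointwise to the identity. Their GNS vectors, cut down by $p$ on both sides, are almost invariant under conjugation by $\theta(\Lambda)$. The convergence is uniform on property (T) subgroups, hence on countable subsets, hence on $\Lambda$. So these vectors approach $Q$-central vectors, and $\tau(u^*\phi_n(u))\to\tau(p)$ uniformly in $u\in\cU(\theta(Q))$. In the first case, we take for $\phi_n$ the expectation onto $q\cP_n^\infty q$ and apply Popa's criterion \cite[theorem 2.1]{Po06}.

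In the second case, let $\cD'\supset\cD$ be a factor, for instance a copy of $\cP$. Put $\cP_i'=\cP_i*_\cD\cD'$ and $\cP'=\cP*_\cD\cD'=\cP_1'*_{\cD'}\cP_2'$. Because $\cD'$ is a factor, $q(\cP')^\infty q$ is the amalgamated free product of the corresponding corners. The theorem above shows that $(H_\theta\ot_\cP L^2\cP')[\cP_i']\neq0$ for some $i$. Since $\cP'=\cP*_{\cP_i}\cP_i'$, formula \eqref{eq:cross} gives $H_\theta[\cP_i]\neq0$.
\end{proof}

A subgroup $H\subset K$ is almost malnormal if $H\cap gHg^{-1}$ is finite for all $g\in K\setminus H$. This relation is transitive. If such an $H$ is infinite and icc, then $K$ is icc. Suppose that $K'$ is obtained from $K$ by amalgamating groups $T_j$ along subgroups $H_j\subset K$. For $g\in K'\setminus K$, the first two edges of the geodesic from $K$ to $gK$ in the Bass--Serre tree show that
\begin{equation}\label{eq:tree}
K\cap gKg^{-1}\subset h(H_j\cap tH_jt^{-1})h^{-1}\quad\text{for some }j,\ h\in K,\ t\in T_j\setminus H_j.
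\end{equation}

\begin{lemma}\label{lem:amo}
Every countable group $H$ is an almost malnormal subgroup of a property (T) group.
\end{lemma}
\begin{proof}
Let $H$ be finitely generated. By \cite[theorem 1.1]{AMO}, every non-elementary hyperbolic group has a quotient that is hyperbolic relative to a copy of $H$, and peripheral subgroups are almost malnormal \cite[lemma 4.2]{AMO}. Apply this to an infinite hyperbolic group with property (T).

In general, write $H=\{h_1,h_2,\dots\}$. The elements $h_nb^nab^{-n}$ are a basis of a free subgroup of $K=H*\F(a,b)$. Amalgamate $K$ with $\F(c,d)$, identifying this subgroup with a malnormal subgroup of infinite rank. The result is generated by $a,b,c,d$, and $H$ is malnormal in it by \eqref{eq:tree}.
\end{proof}

\begin{proposition}\label{prop:tags}
Let $\cN$ be a factor of type II. There are an infinite cardinal $\lambda\geq\dim L^2\cN$, an infinite icc group $G$ and countably Kazhdan icc groups $\Lambda_i$ $(i<\lambda)$ of cardinality at most $\lambda$, such that
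\begin{itemize}
\item $G*\Z$ is an almost malnormal subgroup of every $\Lambda_i$,
\item $LG$ has no stable embedding in $\cN$,
\item $L\Lambda_i$ has no stable embedding in $\cN\ot L\Lambda_j$ when $i\neq j$.
\end{itemize}
If $\cN$ is separable, we can take $\lambda=\aleph_0$.
\end{proposition}
\begin{proof}
Let $P$ be the tensor product of a finite corner of $\cN$ with the hyperfinite II$_1$ factor. It is isomorphic to all its amplifications, so it suffices to exclude unital embeddings in $P$ and in $P\ot L\Lambda_j$.

\step{1}{The separable case.}
Let $\Gamma$ be an infinite finitely generated icc group. Apply lemma \ref{lem:amo} to $\Gamma*H$, for all finitely generated $H$. We get uncountably many non-isomorphic property (T) groups. Each of them is a quotient of a finitely presented property (T) group \cite[theorem 6.7]{Sh}. So uncountably many are quotients of the same property (T) group $T$, with the generators of $\Gamma$ lifting to the same tuple in $T$. Let $\mathcal X$ be the set of normal subgroups $K\subset T$ for which this tuple defines an almost malnormal embedding $\Gamma\to T/K$. It is an uncountable Borel subset of $\{0,1\}^T$, and all these $T/K$ are icc.

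A separable II$_1$ factor $P'$ contains $L(T/K)$ for only countably many $K\in\mathcal X$. Indeed, an embedding is a morphism $\pi_K:T\to\cU(P')$ with $\tau\circ\pi_K=1_K$. Among uncountably many of them, two are so close on a finite Kazhdan set that a non-zero partial isometry intertwines them. Both generate factors, so they have the same character, which is absurd. Taking $\Gamma=\F_2$, we find a finitely generated $G$ such that $LG$ does not embed in $P$.

Now take $\Gamma=G*\Z$. The set of $(K,K')\in\mathcal X^2$ such that $L(T/K)$ embeds in $P\ot L(T/K')$ is analytic. To see this, code each $\pi_K(t)$ by a Cauchy sequence of finite sums $\sum x_s\ot u_s$, with $s\in T$ and $x_s$ in a countable dense subset of $P$; the conditions on $K$, $K'$ and the code are Borel. For fixed $K'$ there are countably many $K$. By Fubini's theorem, the set is null for $\mu\times\mu$, where $\mu$ is any non-atomic probability measure on $\mathcal X$. So $\Lambda_i=T/K_i$ works for $\mu^\N$-almost every sequence $(K_i)_i$.

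\step{2}{Construction of the groups in the general case.}
Put $\kappa=2^{\dim L^2\cN}$ and $\lambda=\kappa^+$, and let $G$ be free of rank $\kappa$. Then $LG$ is too large to embed in $P$. Let $E\subset\lambda$ be a set of limit ordinals of countable cofinality. We define a chain of groups $\Gamma_\gamma$ $(\gamma<\lambda)$, with $\Gamma_0=G*\Z$ and with unions at limit ordinals. To get $\Gamma_{\gamma+1}$, we amalgamate the following groups to $\Gamma_\gamma$:
\begin{itemize}
\item along every countable subgroup $H$, a property (T) group in which $H$ is almost malnormal;
\item along every finite subgroup $H$, the group $H\times\Z/2$;
\item if $\gamma\in E$, the group $H_\gamma\times\Z/2$ along one countably infinite subgroup $H_\gamma\subset\Gamma_\gamma$ that has finite intersection with all $\Gamma_\beta$, $\beta<\gamma$.
\end{itemize}
To find $H_\gamma$, take $\gamma_n\nearrow\gamma$. Put $F_0=\{e\}$ and let $F_{n+1}$ be the group $F_n\times\Z/2$ that was attached at stage $\gamma_n$. The union $H_\gamma$ of the $F_n$ meets $\Gamma_{\gamma_n}$ in $F_n$. Since $\kappa^{\aleph_0}=\kappa$, all $\Gamma_\gamma$ have cardinality $\kappa$. Their union $\Lambda_E$ is countably Kazhdan, because $\lambda$ is regular.

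We claim that $\Gamma_\delta$ is almost malnormal in $\Lambda_E$ for all $\delta\notin E$, and in particular for $\delta=0$. Let $g\in\Gamma_{\gamma+1}\setminus\Gamma_\gamma$ with $\gamma\geq\delta$. By \eqref{eq:tree}, either $\Gamma_\delta\cap g\Gamma_\delta g^{-1}$ is finite, or $\gamma\in E$ and this group is contained in $hH_\gamma h^{-1}$ with $h\in\Gamma_\gamma$. In the second case, $h$ and $\Gamma_\delta$ lie in some $\Gamma_\beta$ with $\beta<\gamma$, so the group is finite again.

\step{3}{If $E$ is stationary and disjoint from $E'$, then $L\Lambda_E$ does not embed in $P\ot L\Lambda_{E'}$.}
Suppose that $\theta$ is an embedding, with adjoint $\theta^*$ on the $L^2$-spaces. Let $(\Gamma'_\gamma)_\gamma$ be the chain for $E'$ and put $P_\gamma=P\ot L\Gamma'_\gamma$. The set $W$ of all $\gamma$ with $\theta(L\Gamma_\gamma)\subset P_\gamma$ and $\theta^*(P_\gamma)\subset L\Gamma_\gamma$ is closed and unbounded in $\lambda$. For $\gamma\in W$ and $g\notin\Gamma_\gamma$, we have $\theta(u_g)\perp P_\gamma$. Take a limit point $\delta$ of $W$ that lies in $E$.

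Let $z\notin\Gamma_\delta$ be the involution attached to $H_\delta$. Enumerate $H_\delta=\{h_1,h_2,\dots\}$ and put $y_n=\theta(u_{h_n})\in P_\delta$. For each $\gamma<\delta$, we have $y_n\perp P_\gamma$ for large $n$. If $g,h\in\Lambda_{E'}\setminus\Gamma'_\delta$, only finitely many $a\in\Gamma'_\delta$ satisfy $ag\in h\Gamma'_\delta$, by step 2. So $y_n(P\ot u_g)y_n^*\perp P\ot u_h$ for large $n$. Hence $y_n\xi y_n^*\to0$ weakly for all $\xi\perp P_\delta$. But $\theta(u_z)\perp P_\delta$ commutes with all $y_n$, a contradiction.

By Ulam's theorem, the ordinals of countable cofinality in $\lambda$ split into $\lambda$ disjoint stationary sets $E_i$. We take $\Lambda_i=\Lambda_{E_i}$.
\end{proof}

\section{A rigidity theorem for towers of amalgamated free products}\label{sec:tower}
Fix a semifinite algebra $C$. For an algebra $P$ with a tracial state, write $\wh P=C\ot P$ and identify $P$ with $1\ot P$. A \emph{pair} $(\cP,P)$ is an inclusion $\wh P\subset\cP$.

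Let $B_j\subset P$ $(j\in J)$ be subalgebras, with extensions $B_j\subset Q_j$. Let $\wt\cP$ be the free product over $\cP$ of the algebras $\cP*_{\wh B_j}\wh Q_j$. Equivalently,
\begin{equation}\label{eq:star}
\cB(\ell^2J)\ot\wt\cP=\big(\cB(\ell^2J)\ot\cP\big)*_{\bigoplus_j\wh B_j}\textstyle\bigoplus_j\wh Q_j,
\end{equation}
with the direct sums placed on the diagonal. Indeed, both descriptions say that $E_\cP$ vanishes on the words $x_0y_1x_1\cdots y_nx_n$ with $n\geq1$, $y_k\in\wh Q_{j_k}\ominus\wh B_{j_k}$ and $x_k\in\cP$, where $x_k\perp\wh B_{j_k}$ whenever $j_k=j_{k+1}$. An \emph{enlargement} of $(\cP,P)$ along the $B_j\subset Q_j$ is any pair $(\wt\cP,\wt P)$ such that $\wt P$ contains $P$ and all $Q_j$. It is \emph{minimal} if these algebras generate $\wt P$. In that case $\wt\cP=\cP*_{C\ot P}(C\ot\wt P)$.

Let $(\cN,N)$ be a pair in which $\cN$ is a factor of type II. Take groups as in proposition \ref{prop:tags}, and put $A=LG$ and $Q_i=L\Lambda_i$. A \emph{tower} over $(\cN,N)$ is built as follows.
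\begin{itemize}
\item Enlarge $(\cN,N)$ along $\C\subset Q_0$ to get $(\cM_{-1},M_{-1})$. So $A\subset Q_0\subset M_{-1}$. Enlarge along $A\subset Q_1$ to get $(\cM_0,M_0)$.
\item For $n\geq0$, enlarge $(\cM_n,M_n)$ along $\C\subset L\Z$ to get $(\cM_n',M_n')$. Call the generating Haar unitary $v_n$.
\item Choose a $\|\cdot\|_2$-dense subgroup $\cU_n\subset\cU(M_n)$ of cardinality at most $\lambda$, containing $\cU_{n-1}$ and $v_{n-1}$ if $n\geq1$. Each $x\in\cU_nv_n$ is a Haar unitary that is free from $M_n$, so $B_x=W^*(A,x)$ is a copy of $L(G*\Z)$. Assign to each such $x$ two indices $i$ that are used nowhere else. Enlarge $(\cM_n',M_n')$ along all the inclusions $B_x\subset Q_i$ to get $(\cM_{n+1},M_{n+1})$.
\end{itemize}
We do not run out of indices, since $\dim L^2\cM_n\leq\lambda$ for all $n$. Let $(\cM,M)$ be the inductive limit. It is separable if $\lambda=\aleph_0$.

\begin{theorem}\label{thm:tower}
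The algebras $\cM$ and $M$ are factors, and the following holds.
\begin{enumerate}
\item $M'\cap\cM=A'\cap\cM=C$.
\item If a II$_1$ subfactor $Q\subset N$ has no stable embedding in $C$, then $Q'\cap\cM\subset\cN$.
\item Every stable embedding $\theta$ of $M$ in $\cM$ is equivalent to $x\mapsto q\ot x$, for a projection $q\in C^\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Coarse means coarse over $C$. Note that $A$ has no stable embedding in $C$.

\step{1}{The inclusions of $\cN$, $\cM_n$, $\wh A$ and $\wh Q_i$ in $\cM$ are coarse, and (1) and (2) hold.}
If $\Gamma\subset\Lambda$ is almost malnormal, then $\Gamma\times\Gamma$ acts on $\Lambda\setminus\Gamma$ with finite stabilizers. So $\ell^2(\Lambda\setminus\Gamma)$ is contained in a multiple of $\ell^2\Gamma\ot\ell^2\Gamma$, and $C\ot L\Gamma\subset C\ot L\Lambda$ is coarse. Hence every enlargement in the tower is a coarse inclusion. The inclusion $C\subset\cN$ is trivially coarse, so $\wh Q_0\subset\cM_{-1}$ is coarse. Therefore $\wh A\subset\cM_n$ is coarse for all $n\geq-1$, and so is $\wh Q_1\subset\cM_0$.

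Freeness of $v_n$ from $\cM_n$ over $C$ means that $E_C$ vanishes on the words $m_0v_n^{\epsilon_1}m_1\cdots v_n^{\epsilon_k}m_k$ with $k\geq1$, $\epsilon_l=\pm1$ and $m_l\in\cM_n$, where $E_C(m_l)=0$ whenever $\epsilon_l\neq\epsilon_{l+1}$. Since $u\in\cU_n$ commutes with $C$, the unitary $x=uv_n$ has the same property. Thus
\[\cM_n'=\cM_n*_C(C\ot W^*(x))=\cM_n*_{\wh A}\wh B_x,\]
and $\wh B_x\subset\cM_n'$ is coarse. For an index $i$ assigned to $x$, it follows that $\wh Q_i\subset\cM_n'*_{\wh B_x}\wh Q_i\subset\cM_{n+1}$ are coarse.

Let $y\in A'\cap\cM$ and let $q\in C$ be a projection of finite trace. Lemma \ref{lem:coarse}(2), applied to $a\mapsto q\ot a$, gives $qyq\in\wh A$. So $y\in A'\cap\wh A=C$. This proves (1), and (2) is proved in the same way. Since $C\subset\cN$, it follows that $M$, $\cM$ and all $\cM_n,\cM_n'$ are factors.

\step{2}{The restriction of $\theta$ to $Q_i$ is carried by $\wh Q_i$.}
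By lemma \ref{lem:locate}, it is carried by the family $(\cM_n)_n$. By the same lemma and \eqref{eq:star}, a stable embedding of $Q_i$ in one of our enlargements is carried by the previous algebra together with the attached algebras. Descending the tower, we see that $\theta|_{Q_i}$ is carried by $\cN$, the algebras $C\ot W^*(v_n)$ and the $\wh Q_j$. Except for $\wh Q_i$, each of these embeds in $\cN\ot Q_j$ for some $j\neq i$, so it contributes nothing.

\step{3}{We can assume that $\theta(A)\subset\wh A^\infty$, and then $\theta(B_x)\subset\wh B_x^\infty$ for all $x\in\bigcup_n\cU_nv_n$.}
View $H=H_\theta$ as an $A$-$\cM$ bimodule. By step 2, it is carried by $\wh Q_0$, and also by $\wh Q_1$. Lemma \ref{lem:coarse}(3) lets us write $H=K\ot_{\cM_{-1}}L^2\cM$. By lemma \ref{lem:coarse}(1), $H[\wh Q_1]$ is contained in $K\ot_{\cM_{-1}}L^2\cM_0$. By \eqref{eq:cross}, it is then contained in the closed span of $K[\wh A]\cM_0$. So $H$ is carried by $\wh A$. After replacing $\theta$ by an equivalent embedding, we have $\theta(A)\subset\wh A^\infty$. In particular $p=\theta(1)\in\wh A^\infty$.

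Let $w$ intertwine a stable embedding $\psi$ of $Q_i$ in $\wh Q_i$ with $\theta|_{Q_i}$. On $A$, both take values in $\wh Q_i^\infty$, so $w\in\wh Q_i^\infty$ by lemma \ref{lem:coarse}(2). Hence $\theta(y)w=w\psi(y)\in\wh Q_i^\infty$ for $y\in Q_i$. The left supports of these $w$ have supremum $p$, so $\theta(Q_i)\subset\wh Q_i^\infty$. If $i,j$ are the indices assigned to $x$, then $\wh Q_i\cap\wh Q_j=\wh B_x$, and the claim follows.

\step{4}{A computation with words.}
Write $D=C^\infty$ and fix $n\geq0$. Put $P=M_{n+1}$, $v=v_{n+1}$ and $w=v_{n+2}$. These three are free. For $u\in\cU_n$, step 3 gives $\theta(u)=\theta(uv_n)\theta(v_n)^*\in D\ot P$. Step 3 also applies to $v$, $w$ and $vuw$.

We identify group elements with their unitaries. Let $g$ run through $1$ and the reduced words in $G*\langle v\rangle$ that end in $v^{\pm1}$. Let $h$ run through $1$ and the reduced words in $G*\langle w\rangle$ that begin with $w^{\pm1}$. These are transversals for the left and right cosets of $G$, respectively. With $E=\id\ot E_P$, put
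\[b_g=E(g^*\theta(v))\qquad\text{and}\qquad c_h=E(\theta(w)h^*).\]
These elements belong to $D\ot A$. They are the coefficients in $\theta(v)=\sum_ggb_g$ and $\theta(w)=\sum_hc_hh$, so
\begin{equation}\label{eq:parseval}
\textstyle\sum_gb_g^*b_g=p=\sum_hc_hc_h^*.
\end{equation}
By freeness,
\begin{equation}\label{eq:slice}
b_g\theta(u)c_h=E(g^*\theta(vuw)h^*)\qquad\text{for all }u\in\cU_n.
\end{equation}

Consider words $m_0\ell_1m_1\cdots\ell_km_k$ with letters $\ell_i\in\{v^{\pm1},w^{\pm1}\}$ and $m_i\in P$, where $\tau(m_i)=0$ whenever $\ell_{i+1}=\ell_i^{-1}$. Two such words are orthogonal if their sequences of letters differ. Otherwise their inner product is $\prod_i\langle m_i,m_i'\rangle$. A reduced word $t\in G*\langle vuw\rangle$ has this form, and its letters come in blocks $(v,w)$ and $(w^{-1},v^{-1})$. For $m\in P$, the word $gmh$ also has this form, and all its letters $v^{\pm1}$ precede all its letters $w^{\pm1}$. So $\langle t,gmh\rangle=0$ except in two cases. Either $g=h=1$ and $t\in G$, or $g=av$, $h=wa'$ and $t=avuwa'$ with $a,a'\in G$. In the second case $\langle t,gmh\rangle=\langle u,m\rangle$.

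It follows that $E_P(g^*B_{vuw}h^*)$ is contained in $A$ if $g=h=1$, is zero if exactly one of $g,h$ equals $1$, and is contained in $\C u$ otherwise. By \eqref{eq:slice} and the density of $\cU_n$, we get for all $u\in\cU(M_n)$ that
\begin{equation}\label{eq:three}
b_1\theta(u)c_1\in D\ot A,\qquad b_g\theta(u)c_1=0\ \text{ if }g\neq1,\qquad b_g\theta(u)c_h\in D\ot u\ \text{ if }h\neq1.
\end{equation}

\step{5}{We have $\theta(y)c_h=c_hy$ for all $h$ and all $y\in M_n$.}
By \eqref{eq:parseval} and \eqref{eq:three}, $\theta(y)c_1=b_1^*b_1\theta(y)c_1\in p\wh A^\infty$. So $\theta(Q_0)c_1(\ell^2\ot L^2\wh A)$ spans a $Q_0$-$\wh A$ bimodule of right dimension at most $\Tr p$. Since $\wh A$ embeds in $\cN\ot Q_1$, this bimodule is zero. Hence $c_1=0$.

Let $h\neq1$, fix $g$, and write $b_g\theta(u)c_h=\gamma(u)\ot u$. Let $e\neq0,1$ be a projection in $M_n$. The unitaries $1$, $e-(1-e)$ and $e+i(1-e)$ are linearly dependent but pairwise independent. By linearity, $\gamma$ takes the same value on all three. So $b_g\theta(y)c_h=b_gc_hy$ when $y$ is a projection, and hence for all $y\in M_n$. Multiply on the left by $b_g^*$ and sum over $g$.

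\step{6}{End of the proof.}
Let $c$ be one of the coefficients obtained for $n=0$, and let the $c_h$ be those for an arbitrary $n$. By step 5, $c_h^*c$ commutes with $A$, so it belongs to $D$. For $y\in M_n$ we get
\[\textstyle\theta(y)c=\sum_h\theta(y)c_hc_h^*c=\sum_hc_hyc_h^*c=cy.\]
So $\theta(y)c=cy$ for all $y\in M$. By \eqref{eq:parseval}, the countably many non-zero coefficients for $n=0$ form a row $V$ with $VV^*=p$ and $\theta(y)V=Vy$. The projection $q=V^*V$ commutes with $M$, so it belongs to $C^\infty$.
\end{proof}

\section{Proof of the main result}\label{sec:main}
Let $\cC$ be a small strict W$^*$-tensor category with non-zero objects. The objects form a monoid $\Sigma$. We write $\cC(s,t)$ for the morphisms from $t$ to $s$, and we assume that $\cC(1,1)=\C$. Suppose that every $\cC(s,s)$ has a faithful normal positive functional $\Tr$, and that
\begin{itemize}
\item[T$_1$] $\Tr(ab)=\Tr(ba)$ for $a\in\cC(s,t)$ and $b\in\cC(t,s)$,
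\item[T$_2$] $\Tr(a\ot b)=\Tr(a)\Tr(b)$ for $a\in\cC(s,s)$ and $b\in\cC(t,t)$.
\end{itemize}
Put $d(s)=\Tr(1_s)$. For $a\in\cC(rs,rs')$ and $b\in\cC(st,s't)$, define the partial traces $\phi_r(a),\psi_t(b)\in\cC(s,s')$ by
\[\Tr(c^*\phi_r(a))=\Tr((1_r\ot c)^*a),\qquad\Tr(c^*\psi_t(b))=\Tr((c\ot1_t)^*b)\qquad(c\in\cC(s,s')).\]
They exist because they are multiples of conditional expectations between algebras of $2\times2$ matrices.

\begin{definition}
We call $\cC$ a \emph{tracial tensor category} if moreover, for all $r,s,s',t$ and all $a,b$ as above,
\begin{itemize}
\item[T$_3$] $\Tr\big((1_r\ot b)^*(a\ot1_t)\big)=\Tr\big(\psi_t(b)^*\phi_r(a)\big)$.
\end{itemize}
It is \emph{complete} if it has subobjects and all direct sums of finite total dimension.
\end{definition}

Condition T$_3$ is equivalent to $\phi_r(a\ot1_t)=\phi_r(a)\ot1_t$. It is the analogue of the commuting square axiom in \cite{Po95}.

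\begin{theorem}\label{thm:main}
Up to trace preserving unitary tensor equivalence, the categories $\RF(M)$ of II$_1$ factors are exactly the complete tracial tensor categories, with $d$ the right dimension.

More precisely, let $\cC$ be any tracial tensor category. There are a II$_1$ factor $M$ and a fully faithful trace preserving unitary tensor functor $s\mapsto H_s$ from $\cC$ to $\RF(M)$, such that every right-finite $M$-$M$ bimodule is a direct sum of subbimodules of the $H_s$. If $\Sigma$ is countable and all $\cC(s,s)$ are separable, we can take $M$ separable.
\end{theorem}

Let $C$ be the linking algebra of $\cC$. It is a semifinite von Neumann algebra with a partition of unity $(e_s)_{s\in\Sigma}$ such that $e_sCe_t=\cC(s,t)$. For $\cP\supset C$, we write $\cP(s,t)=e_s\cP e_t$. We call $\cP$ a \emph{$\cC$-algebra} if it comes with normal linear maps $\rho_r:\cP(s,t)\to\cP(rs,rt)$ that respect products and adjoints and satisfy
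\begin{itemize}
\item[M$_1$] $\rho_1=\id$, $\rho_r\rho_{r'}=\rho_{rr'}$, and $\rho_r(c)=1_r\ot c$ for $c\in\cC(s,t)$,
\item[M$_2$] $(c\ot1_s)\rho_{r'}(x)=\rho_r(x)(c\ot1_t)$ for $c\in\cC(r,r')$ and $x\in\cP(s,t)$,
\item[M$_3$] $E_C\rho_r=\rho_rE_C$.
\end{itemize}
For example, $C$ is a $\cC$-algebra. We denote the element in M$_2$ by $c\ot x$. By M$_3$ and T$_2$, we have $\Tr(c\ot x)=\Tr(c)\Tr(x)$ for $c\in\cC(r,r)$ and $x\in\cP(s,s)$. So $(\cP,\cP(1,1))$ is a pair, with $1\ot x=\sum_s\rho_s(x)$.

Let $(t_j)_{j\in J}$ be objects, with $t_{j_0}=1$ for some $j_0$. Put $\Omega=\Sigma\times J$. Let $\cP^\Omega$ be the von Neumann algebra of $\Omega\times\Omega$ matrices whose entry at $((s,j),(s',j'))$ lies in $\cP(st_j,s't_{j'})$. Given subalgebras $B_j\subset\cP(t_j,t_j)$, the elements $c\ot b$ define a block diagonal inclusion of $\cD=\bigoplus_jC\ot B_j$ in $\cP^\Omega$.

\begin{lemma}\label{lem:equiv}
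For all extensions $B_j\subset Q_j$, the $\cC$-algebra $\cP$ extends to a $\cC$-algebra $\wt\cP$ with $Q_j\subset\wt\cP(t_j,t_j)$ and
\[\wt\cP^\Omega=\cP^\Omega*_\cD\textstyle\bigoplus_jC\ot Q_j.\]
\end{lemma}
\begin{proof}
Write $\cR=\cR_1*_\cD\cR_2$ for the right hand side, and let $\wt\cP$ be its corner at $\Sigma\times\{j_0\}$. The identity morphisms between $(s,j)$ and $(st_j,j_0)$ identify $\cR$ with $\wt\cP^\Omega$. We identify $Q_j$ with $e_1\ot Q_j$.

Let $r$ act on $\Omega$ by $r(s,j)=(rs,j)$. The map $\rho_r$ is given on the matrix entries of $\cR_1$. On those of $\cR_2$, we put $\rho_r(c\ot y)=(1_r\ot c)\ot y$. The two maps agree on $\cD$, and the second commutes with $E_\cD$. We check that the first does too. This is clear outside the diagonal blocks. Put $t=t_j$, let $x\in\cP(st,s't)$ be orthogonal to $\cC(s,s')\ot B_j$, and let $y\in B_j$. Then $b=E_C(x\rho_{s'}(y)^*)$ satisfies $\psi_t(b)=0$. By M$_3$ and T$_3$, the element $E_C(\rho_r(x)\rho_{rs'}(y)^*)=1_r\ot b$ is orthogonal to $\cC(rs,rs')\ot1_t$. So $\rho_r(x)$ is orthogonal to $\cC(rs,rs')\ot B_j$, as required.

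Apply $\rho_r$ letter by letter to formal sums of composable words in entries of $\cR_1$ and $\cR_2$. Reduced words go to reduced words. So $\rho_r$ commutes with $E_\cD$ and $E_{\cR_1}$, and multiplies the trace by $d(r)$. It is therefore well defined, and it extends normally to each corner of $\cR$ given by a finite subset of $\Omega$. Conditions M$_1$ and M$_2$ hold on letters, hence everywhere. Condition M$_3$ follows from $E_C=E_CE_\cP$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]\leavevmode
\step{1}{$\RF(M)$ is a complete tracial tensor category.}
Completeness is clear. As a strict model, we use the unital normal endomorphisms $\rho$ of $M^\infty$ that multiply the trace by a finite constant $d(\rho)$. The morphisms are the intertwiners, with $a\ot1=a$ and $1_\rho\ot b=\rho(b)$. The trace of a self-intertwiner $a$ of $\rho$ is the number $\Tr_\rho(a)$ determined by $\Tr(a\rho(x))=\Tr_\rho(a)\Tr(x)$. This formula gives T$_1$ and T$_2$. It also gives $\phi_\rho(a)=d(\rho)\rho^{-1}(E_{\rho(M^\infty)}(a))$. This expression does not change when $a$ is replaced by $a\ot1$, so T$_3$ holds.

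\step{2}{There is a $\cC$-algebra $\cN$ that is a factor of type II.}
We may assume that $\cC$ has finite direct sums. Indeed, we can pass to finite lists of objects, with the lexicographic tensor product and matrices as morphisms. Traces and partial traces are computed entrywise, so the axioms persist.

Apply lemma \ref{lem:equiv} to $\cP=C$, with $J=\Sigma$, $t_j=j$, $B_j=\C$ and $Q_j$ a hyperfinite II$_1$ factor with total trace $d(j)$. Let $f$ be the unit of $e_1\ot Q_j\subset\cR_2$. Then $f\cR_2f=Q_j$, and $fL^2\cR_2=e_1L^2C\ot L^2Q_j$. The right-finite $Q_j$-$\cD$ subbimodules of this space correspond to finite dimensional $Q_j$-submodules of $L^2Q_j$, so they are zero. By \eqref{eq:compl} and lemmas \ref{lem:wm} and \ref{lem:inter}, $Q_j'\cap f\cR f$ is contained in $Q_j$, and hence trivial. So in $\cN=\wt\cP$, all corners $\cN(j,j)$ are factors. Both $e_1$ and $e_j$ are subequivalent to $e_{1\oplus j}$, so $\cN$ is a factor.

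\step{3}{Construction of $M$ and of the functor.}
Build a tower over $(\cN,\cN(1,1))$ by using lemma \ref{lem:equiv} with all $t_j=1$, and by taking at each stage the corner at $e_1$ as the second member of the pair. These are enlargements by \eqref{eq:star}. The maps $\rho_r$ scale the trace, so they extend to the limit. Thus $\cM$ is a $\cC$-algebra and $M=\cM(1,1)$. Under the countability hypothesis, $\cN$ and $\cM$ are separable.

Put $H_s=e_sL^2(\cM)e_1$, with $M$ acting on the left through $\rho_s$. Since $\cM$ is a factor, the right $M$-linear maps $H_t\to H_s$ form the space $\cM(s,t)$, and the canonical trace is $\Tr$. By theorem \ref{thm:tower}(1), the bimodule maps form $\cC(s,t)$. The formula
\[\xi\ot\eta\mapsto\rho_r(\xi)\eta\qquad(\xi\in\cM(s,1),\ \eta\in\cM(r,1))\]
defines a bimodular isometry $H_s\ot_MH_r\to H_{rs}$. It is onto, because we can write $e_s=\sum_i\xi_i\xi_i^*$ with $\xi_i\in\cM(s,1)$, and then $e_{rs}=\sum_i\rho_r(\xi_i)\rho_r(\xi_i)^*$. These unitaries are associative by M$_1$ and natural by M$_2$.

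By theorem \ref{thm:tower}(3), every right-finite $M$-$M$ bimodule is contained in a multiple of $\bigoplus_sH_s$. So it is a direct sum of subbimodules of the $H_s$. If $\cC$ is complete, the functor is therefore an equivalence.
\end{proof}

The axioms are invariant under reversal of the tensor product. So the class of monoids $\End(M)$ is closed under taking opposites.

Let $S$ be a monoid and $d:S\to\Rp$ a morphism. We say that $M$ \emph{realizes} $(S,d)$ if there are pairwise non-isomorphic irreducible bimodules $H_s$ of right dimension $d(s)$ that multiply according to $S$, and every right-finite bimodule is a direct sum of these.

\begin{corollary}\label{cor:monoid}
Let $S$ be a weakly cancellative monoid. Then $(S,d)$ is realized by a II$_1$ factor, for every $d$. If $S$ is countable and $(S',d')$ is realized by a separable II$_1$ factor $Z$, then $(S\times S',d\cdot d')$ is realized by a separable II$_1$ factor.
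\end{corollary}
\begin{proof}
Let $\cC$ have object set $S$, with $\cC(s,s)=\C$, $\Tr(1_s)=d(s)$ and $\cC(s,s')=0$ for $s\neq s'$. Condition T$_3$ is trivial when $s=s'$. When $s\neq s'$, weak cancellation says that $a=0$ or $b=0$. So theorem \ref{thm:main} applies.

For the second statement, choose the groups in the tower by applying proposition \ref{prop:tags} to $\cN\ot Z$. Tensoring with $Z$ gives a tower with coefficient algebra $C\ot Z$ and limit $(\cM\ot Z,M)$. By theorem \ref{thm:tower}, a stable embedding of $M\ot Z$ in $\cM\ot Z$ is equivalent to one that is $x\mapsto q\ot x$ on $M$. It then maps $Z$ into $(C\ot Z)^\infty$, and all intertwiners between such embeddings lie in $(C\ot Z)^\infty$. Since $C$ is a direct sum of type I factors indexed by $S$, the factor $M\ot Z$ realizes the product.
\end{proof}

\section{Factor maps that scale the measure}\label{sec:scale}
For uncountable $S$, the factor in corollary \ref{cor:monoid} is not separable. We now apply theorem \ref{thm:tower} with a diffuse abelian coefficient algebra. Put $X=\R^5$ with the Lebesgue measure, and $\Gamma=\SL_5\Q$.

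\begin{lemma}\label{lem:cocycle}
Every measurable cocycle $c:\Gamma\times X\to\mathrm U(n)$ is a coboundary.
\end{lemma}
\begin{proof}
By \cite[theorem 1.3]{PV11}, the action $\SL_5\Z\actson\R^5$ is $\cU_{\rm fin}$-cocycle superrigid. In particular, its cocycles with values in $\mathrm U(n)$ are cohomologous to group morphisms. So we may assume that $c(\gamma,x)=\pi(\gamma)$ for $\gamma\in\SL_5\Z$. For $g\in\Gamma$ and $\gamma$ in the lattice $\SL_5\Z\cap g^{-1}(\SL_5\Z)g$, we have $c(g,\gamma x)=\pi(g\gamma g^{-1})c(g,x)\pi(\gamma)^*$. By Moore's theorem, this lattice acts ergodically on $X\times X$. So $\|c(g,x)-c(g,x')\|$ is essentially constant, and hence zero. Thus $c$ is a finite dimensional unitary representation of $\Gamma$. It is trivial on every copy of $\SL_2\Q$ by \cite{vNW}, so it is trivial.
\end{proof}

Let $\Omega=(\Omega_x)_{x\in X}$ be a measurable bundle of standard probability spaces, and let $\Lambda$ be a countable group. Suppose that $\Gamma*\Lambda$ acts on $\Omega$ by measure preserving bundle maps, with $\Gamma$ acting linearly on $X$ and $\Lambda$ acting trivially on $X$. Let $\Factor(\Omega)$ be the monoid of equivariant maps $\Delta:\Omega\to\Omega$, modulo null sets, that are given by a number $a\in\R\setminus\{0\}$ and p.m.p.\ maps $\Delta_x:\Omega_x\to\Omega_{x/a}$. Put $d(\Delta)=|a|^5$.

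\begin{theorem}\label{thm:scale}
There is a separable II$_1$ factor that realizes $(\Factor(\Omega)^{\op},d)$.
\end{theorem}
\begin{proof}
Let $\cP$ be the $L^\infty$-algebra of the bundle $(\Omega_x^\N)_x$. It is generated by copies $\cP_k$ of $L^\infty(\Omega)$ that are independent over $C=L^\infty(X)$. Let $\Sym$ be the group of finitely supported permutations of $\N$. The group $\Gamma'=\Gamma*\Lambda*\Sym*\F_2$ acts on $\cP$: the group $\Gamma*\Lambda$ acts diagonally, $\Sym$ permutes the copies, and $\F_2$ acts trivially. Let $K$ be the kernel of the retraction $\Gamma'\to\Gamma$. Then $\cN=\cP\rtimes\Gamma'$ and $N=LK$ form a pair.

Every non-trivial element of $\Gamma'$ has infinitely many conjugates under $\F_2$, so $(L\F_2)'\cap\cN=\cP$. By the Hewitt--Savage law, the fixed point algebra of $\Sym$ in $\cP$ is $C$, and that of the stabilizer of $k$ is $\cP_k$. Since $\Gamma\actson X$ is ergodic, $\cN$ is a II$_\infty$ factor. Build a separable tower with minimal enlargements, so that
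\[\cM=\cN*_{C\ot N}(C\ot M).\]
This factor is generated by $\cP$, $M$ and the unitaries $u_\gamma$, $\gamma\in\Gamma$. Theorem \ref{thm:tower}(2) gives $(L\F_2)'\cap\cM=\cP$, and hence $N'\cap\cM=C$. Our II$_1$ factor is a finite corner of $\cM$. Its bimodules of right dimension $d$ correspond to the normal $*$-homomorphisms $\theta:\cM\to\cM^\infty$ with $\Tr\circ\,\theta=d\Tr$.

For $\Delta\in\Factor(\Omega)$, the map $fu_g\mapsto(f\circ\Delta^\N)u_g$ is an endomorphism of $\cN$ that multiplies the trace by $d(\Delta)$. It restricts to an automorphism of $C\ot N$, so it commutes with $E_{C\ot N}$. Hence it extends to an endomorphism $\theta_\Delta$ of $\cM$ that is the identity on $M$. We have $\theta_\Delta\theta_{\Delta'}=\theta_{\Delta'\Delta}$. An intertwiner between $\theta_\Delta$ and $\theta_{\Delta'}$ commutes with $M$ and with the $u_\gamma$, so it is a scalar. Thus the $\theta_\Delta$ are irreducible and pairwise inequivalent. We now decompose an arbitrary $\theta$.

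\step{1}{We can assume that $p=\theta(1)\in C^\infty$ and $\theta(y)=py$ for $y\in M$. Then $\theta(C)\subset C^\infty$, $\theta(\cP_k)\subset\cP_k^\infty$ and $\theta(u_\gamma)\in C^\infty u_\gamma$.}
Take a partition of unity $(q_l)_l$ in $C$ by projections of finite trace. Apply theorem \ref{thm:tower}(3) to each $y\mapsto\theta(q_ly)$ and take the direct sum. This gives the first claim. The algebras $C$ and $\cP_k$ are relative commutants of subalgebras of $M$, so they are preserved. Finally, $\theta(u_\gamma)u_\gamma^*$ commutes with $N$, because $\gamma$ normalizes $K$.

\step{2}{We can assume that $\theta$ maps unitally to $\mathrm M_n(\C)\ot\cM$, with $\theta(u_\gamma)=u_\gamma$ and $\theta(f)=f(\cdot/a)$ for $f\in C$.}
The algebras $\theta(C)$ and $pC$ commute, so they have a joint spectral measure on $X\times X$. Its trace is a measure $m$ with $m(U\times U')=\Tr(\theta(1_U)1_{U'})$. Conjugation by $\theta(u_\gamma)$ shows that $m$ is invariant under the diagonal action of $\Gamma$. Its first marginal is $d$ times the Lebesgue measure. So $m$ is a Radon measure, and it is invariant under $\SL_5\R$.

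The linearly independent pairs form a single orbit, on which $m$ is a multiple of the Lebesgue measure. The multiple is zero, because the first marginal is locally finite. So the spectral measure is concentrated on the pairs $(x,ax)$ with $x\neq0$ and $a\neq0$. For a Borel set $V\subset\R\setminus\{0\}$, let $p_V\in C^\infty$ be the spectral projection of the set where $a\in V$. It commutes with $\theta(\cP)$, $\theta(M)$ and the $\theta(u_\gamma)$. By ergodicity it has constant rank $\kappa(V)$, which is finite for compact $V$. The measure $\kappa$ has integer values, so it is purely atomic.

Thus $\theta$ is the direct sum of its restrictions to the $p_{\{a\}}$, and we may consider one of them. After conjugating by an element of $C^\infty$, we have $p=1\in\mathrm M_n(\C)\ot C$. The unitaries $\theta(u_\gamma)u_\gamma^*$ form a cocycle, which we remove by lemma \ref{lem:cocycle}.

\step{3}{Now $\theta$ is a direct sum of $n$ endomorphisms $\theta_\Delta$.}
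Consider the elements $(\id\ot E_C)(f\theta(f'))$ of $\mathrm M_n(\C)\ot C$, with $f,f'\in\cP_k$. They form a self-adjoint set, which does not depend on $k$ because $\theta$ is $\Sym$-equivariant. The elements $f\theta(f')$ for $k=1$ commute with those for $k=2$. Since $\cP_1$ and $\cP_2$ are independent over $C$, their expectations commute as well. So our set generates a field of abelian subalgebras of $\mathrm M_n(\C)$ over $X$. This field is $\Gamma$-invariant, hence constant, and we may assume that it consists of diagonal matrices. Then all $\theta(\cP_k)$ are diagonal, and so is $\theta(\cM)$.

We may therefore assume that $n=1$. Then $\theta$ scales the trace and maps $C$ onto $C$, so it commutes with $E_C$. Its restriction to $\cP_1$ is equivariant, so it is given by some $\Delta\in\Factor(\Omega)$. By $\Sym$-equivariance, $\theta=\theta_\Delta$.
\end{proof}

\section{Endomorphism semigroups and one-sided fundamental groups}\label{sec:ex}
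Let $\Inj(\N)$ be the monoid of injections $\N\to\N$, with the topology of pointwise convergence.

\begin{theorem}\label{thm:sep}
Let $T$ be a countable weakly cancellative monoid, $\Lambda\actson Y$ a p.m.p.\ action on a standard probability space, and $S$ a closed submonoid of $\Rp\times\Inj(\N)$. There is a separable II$_1$ factor that realizes $T\times\Factor(\Lambda\actson Y)^{\op}\times S$, with $d$ the coordinate in $\Rp$.
\end{theorem}

We encode $S$ with the method of \cite[section 8]{PV22}, letting the relations depend on $x\in X$. Write $\Aut(\T)$ for the group of all measure preserving automorphisms of the circle. The following is a variant of the first step of \cite[lemma 6.2]{De} and of \cite[lemma 8.6]{PV22}. The proof is taken from \cite{Va}.

\begin{lemma}\label{lem:bern}
Let $I,I'$ be countable sets. Every p.m.p.\ map $\T^{I'}\to\T^I$ that commutes with the diagonal actions of $\Aut(\T)$ is $\omega\mapsto\omega\circ\sigma$ for an injection $\sigma:I\to I'$.
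\end{lemma}
\begin{proof}
Cut $\T$ into $2n$ equal arcs. Let $\alpha_n$ be the identity on the even arcs and a high power of a mixing transformation on the union of the odd arcs. Then $\alpha_n\to\frac12$ weakly on the functions of mean zero. On a product of circles, the diagonal actions converge weakly to an operator whose eigenspace for $\frac12$ consists of the sums of mean zero functions of one variable. So the pull-back $w$ of a coordinate function is such a sum $\sum_iw_i$, and $w^2$ is also such a sum. The component of $w^2$ in two variables $i\neq j$ is $2w_iw_j$. Hence $w=\beta(\omega_i)$ for a single $i$ and a p.m.p.\ map $\beta$ that commutes with $\Aut(\T)$. For a set $U$ of measure less than $\frac12$, the set $\beta^{-1}(U)$ is invariant under the stabilizer of $U$, so it equals $U$. Thus $\beta=\id$. The resulting map $\sigma$ is injective because the coordinates are independent.
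\end{proof}

\begin{proof}[Proof of theorem \ref{thm:sep}]
By corollary \ref{cor:monoid}, we may assume that $T$ is trivial. Passing to a dense subgroup of its image in the automorphism group of $Y$, we may assume that $\Lambda$ is countable. Replacing the action by $\Lambda\times\Sym\actson Y^\N$ does not change its factor maps, so we may also assume that it is ergodic. For $k\geq1$ and $x\in X$, put
\begin{align*}
I_k(x)&=\{(\sigma(1),\dots,\sigma(k))\mid(t,\sigma)\in S,\ |x_1^5-t|<t/k\}\subset\N^k,\\
\Omega_x&=Y\times\T^\N\times\prod_{k\geq1,\ \gamma\in\Gamma}\T^{I_k(\gamma x)}.
\end{align*}
This bundle is measurable, since each tuple lies in $I_k(x)$ for an open set of $x$. We call the factors of this product blocks. An element $g\in\Gamma$ maps $\Omega_x$ to $\Omega_{gx}$ by keeping the first two blocks and moving block $(k,\gamma)$ to block $(k,\gamma g^{-1})$. The group acting within the fibres is generated by
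\begin{itemize}
\item $\Lambda$, acting on $Y$;
\item for each of the other blocks, a countable dense subgroup of $\Aut(\T)$ acting diagonally on that block;
\item for each block $(k,\gamma)$ and each $l\leq k$, the map that multiplies every coordinate $(n_1,\dots,n_k)$ of that block by coordinate $n_l$ of $\T^\N$.
\end{itemize}

Let $\Delta\in\Factor(\Omega)$, with parameter $a$. Every block has its own ergodic group, so $\Delta_x$ is a product of maps between corresponding blocks. On $Y$ it is a factor map. On the other blocks it is given by injections, by lemma \ref{lem:bern}. By $\Gamma$-equivariance, the factor map and the injection $\sigma$ of $\N$ do not depend on $x$. Commutation with the third family says that the remaining injections are restrictions of $\sigma^{\times k}$. So $\Factor(\Omega)$ consists of the factor maps of $Y$ together with the pairs $(a,\sigma)$ for which
\[\sigma^{\times k}(I_k(x))\subset I_k(ax)\qquad\text{for all $k$ and almost all $x$.}\]

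This condition holds if $(a^5,\sigma)\in S$, because $S$ is a monoid. Conversely, suppose that it holds. Apply it to $(1,\dots,k)\in I_k(x)$, for some $x$ with $|x_1^5-1|<1/k$. We find $(t_k,\sigma_k)\in S$ with $\sigma_k=\sigma$ on $\{1,\dots,k\}$ and $|a^5x_1^5-t_k|<t_k/k$. So $a>0$ and $(t_k,\sigma_k)\to(a^5,\sigma)$, which therefore lies in $S$. Hence $\Factor(\Omega)^{\op}=\Factor(\Lambda\actson Y)^{\op}\times S$, and theorem \ref{thm:scale} applies.
\end{proof}

\begin{theorem}\label{thm:class}
Let $S$ be a monoid and $\cF$ a proper subset of $\Rp$.
\begin{enumerate}
\item There is a II$_1$ factor $M$ with $\End(M)\cong S$ and $\cF_s(M)=\cF$ if and only if $S$ is weakly cancellative and $\cF$ is a semiring in $[1,\infty)$.
\item For countable $S$, there is a separable such factor if and only if, in addition, $\cF$ is analytic.
\end{enumerate}
When $\cF=\N$, we can arrange in both cases that every right-finite bimodule is a finite direct sum of endomorphisms.
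\end{theorem}
\begin{proof}
Suppose that $\cF_s(M)\neq\Rp$. Then no bimodule has dimension less than $1$, since direct sums of its tensor powers would have all dimensions. So $\cF_s(M)$ is a semiring in $[1,\infty)$, and all endomorphisms of $M$ are irreducible. Let $r,s,s',t$ be endomorphisms with $rs=\Ad w\circ rs'$ and $st=\Ad v\circ s't$. Then $w^*r(v)$ commutes with $rs't(M)$, so it is a scalar. Hence $rs=r\circ\Ad v\circ s'$. Since $r$ is injective, $s=\Ad v\circ s'$. So $\End(M)$ is weakly cancellative.

If $M$ is separable, the normal $*$-homomorphisms $\theta:M\to\mathrm M_n(\C)\ot M$ form a Polish space for pointwise $\|\cdot\|_2$-convergence, on which $\Tr\theta(1)$ is continuous. So $\cF_s(M)$ is analytic.

For the existence in (1), apply corollary \ref{cor:monoid} to $S\times(\cF,\cdot)$ with $d(s,t)=t$. All dimensions are at least $1$, so the right-finite bimodules are finite direct sums of irreducible ones. Hence $\cF_s(M)=\cF$ and $\End(M)=S\times\{1\}$. When $\cF=\N$, use $S$ with $d=1$ instead. This factor is separable if $S$ is countable.

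For (2), take a continuous surjection $f$ from $W=\N^\N$ onto $\cF\setminus\{1\}$. Extend it multiplicatively to the free monoid $W^*=\bigsqcup_{n\geq0}W^n$. Let $I$ be the disjoint union, over $k\geq1$, of the sets of finite words in the alphabet $\N^k$. This set is countable. A letter $w\in W$ acts injectively on $I$: on the $k$-th part, it adds $(w_1,\dots,w_k)$ as a first letter. Evaluating on the empty words, we see that a sequence in $W^*$ converges pointwise on $I$ if and only if it converges in $W^*$. So the graph of $f$ is a closed submonoid of $\Rp\times\Inj(I)$. Its projection to $\Rp$ is $\cF$, and only the identity projects to $1$. Apply theorem \ref{thm:sep} to this submonoid, with $T=S$ and $Y$ a point.
\end{proof}

It remains to see what can happen when $\cF_s(M)=\Rp$. A zero in a monoid is an element $z$ with $zs=sz=z$ for all $s$.

\begin{proposition}\label{prop:zero}
If $\End(M)$ is countable and $\cF_s(M)=\Rp$, then $\End(M)$ has a zero. So a countable monoid without zero is the endomorphism semigroup of a II$_1$ factor if and only if it is weakly cancellative.
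\end{proposition}
\begin{proof}
Take the direct sum of all bimodules of dimension $1$, each with infinite multiplicity, and let $C$ be its endomorphism algebra. A bimodule of dimension less than $1$ is a summand of one of dimension $1$. So $C$ has projections of arbitrarily small trace, and $\End(M)$ is the set of equivalence classes of projections of trace $1$.

There is no sequence of centrally orthogonal projections in $C$ with traces $0<t_n\to0$. Otherwise we may assume that $\sum_nt_n<1$. For any multiplicities $k_{2n}\in\{0,1\}$, a greedy choice gives integers $k_{2n+1}\geq0$ with $\sum_nk_nt_n=1$. This produces uncountably many elements of $\End(M)$.

It follows that $C$ is a direct sum of factors, and that one of them has type II. Two summands of type II would again give uncountably many classes. So there is exactly one bimodule $z$ of dimension $1$ without irreducible subbimodules, and its endomorphism algebra is a II$_1$ factor. For every $s\in\End(M)$, the endomorphism algebras of $zs$ and $sz$ are finite and contain this factor unitally. So they have no minimal projections, and $zs=sz=z$. The last statement now follows from theorem \ref{thm:class}.
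\end{proof}

\begin{example}
Monoids with a zero do form an exception. As suggested by the work of Freyd and Heller on conjugacy idempotents \cite{FH}, we use Thompson's group $F$. Consider the groupoid of increasing piecewise linear homeomorphisms $[0,m]\to[0,n]$, for integers $m,n\geq0$, with dyadic breakpoints and slopes in $2^\Z$. Juxtaposition is a tensor product on its regular von Neumann completion. Define the trace to be $1$ on identities and $0$ on the other automorphisms. Condition T$_3$ holds, because $f\ot1=1\ot g$ if and only if $f=1\ot h$ and $g=h\ot1$ for some $h$. The linking algebra is $\C\oplus L(F)^\infty$, and $F$ is icc. So theorem \ref{thm:main} gives a separable II$_1$ factor with $\End(M)=\{0,1\}$. This monoid is not weakly cancellative.
\end{example}

\begin{thebibliography}{PV10b}
\bibitem[AMO]{AMO} G. Arzhantseva, A. Minasyan and D. Osin, \emph{The SQ-universality and residual properties of relatively hyperbolic groups}, J. Algebra 315 (2007).
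\bibitem[CIOS]{CIOS} I. Chifan, A. Ioana, D. Osin and B. Sun, \emph{Wreath-like products of groups and their von Neumann algebras III: Embeddings}, arXiv:2402.19461.
\bibitem[De]{De} S. Deprez, \emph{Type II$_1$ factors with arbitrary countable endomorphism group}, arXiv:1301.2618.
\bibitem[EM]{EM} P. Eklof and A. Mekler, \emph{Almost free modules}, revised edition, North-Holland, 2002.
\bibitem[FR]{FR} S. Falgui\`eres and S. Raum, \emph{Tensor C$^*$-categories arising as bimodule categories of II$_1$ factors}, Adv. Math. 237 (2013).
\bibitem[FIT]{FIT} A. Fern\'andez Quero, A. Ioana and H. Tan, \emph{A class of II$_1$ factors without non-trivial crossed product decompositions}, arXiv:2606.31929.
\bibitem[FH]{FH} P. Freyd and A. Heller, \emph{Splitting homotopy idempotents II}, J. Pure Appl. Algebra 89 (1993).
\bibitem[GY]{GY} L. Giorgetti and W. Yuan, \emph{Realization of rigid C$^*$-tensor categories via Tomita bimodules}, arXiv:1712.09311.
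\bibitem[Io]{Io} A. Ioana, \emph{W$^*$-superrigidity for Bernoulli actions of property (T) groups}, J. Amer. Math. Soc. 24 (2011).
\bibitem[IPP]{IPP} A. Ioana, J. Peterson and S. Popa, \emph{Amalgamated free products of weakly rigid factors and calculation of their symmetry groups}, Acta Math. 200 (2008).
\bibitem[vNW]{vNW} J. von Neumann and E. Wigner, \emph{Minimally almost periodic groups}, Ann. of Math. 41 (1940).
\bibitem[Oz]{Oz} N. Ozawa, \emph{There is no separable universal II$_1$-factor}, Proc. Amer. Math. Soc. 132 (2004).
\bibitem[Pe]{Pe} M. Petrich, \emph{Introduction to semigroups}, Merrill, 1973.
\bibitem[Po95]{Po95} S. Popa, \emph{An axiomatization of the lattice of higher relative commutants of a subfactor}, Invent. Math. 120 (1995).
\bibitem[Po06]{Po06} S. Popa, \emph{Strong rigidity of II$_1$ factors arising from malleable actions of w-rigid groups I}, Invent. Math. 165 (2006).
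\bibitem[PV10a]{PV10a} S. Popa and S. Vaes, \emph{Actions of $\F_\infty$ whose II$_1$ factors and orbit equivalence relations have prescribed fundamental group}, J. Amer. Math. Soc. 23 (2010).
\bibitem[PV10b]{PV10b} S. Popa and S. Vaes, \emph{Group measure space decomposition of II$_1$ factors and W$^*$-superrigidity}, Invent. Math. 182 (2010).
\bibitem[PV11]{PV11} S. Popa and S. Vaes, \emph{Cocycle and orbit superrigidity for lattices in $\SL(n,\R)$ acting on homogeneous spaces}, in Geometry, rigidity, and group actions, Univ. Chicago Press, 2011.
\bibitem[PV22]{PV22} S. Popa and S. Vaes, \emph{W$^*$-rigidity paradigms for embeddings of II$_1$ factors}, Comm. Math. Phys. 395 (2022).
\bibitem[Sh]{Sh} Y. Shalom, \emph{Rigidity of commensurators and irreducible lattices}, Invent. Math. 141 (2000).
\bibitem[Va]{Va} S. Vaes, \emph{Every locally compact group is the outer automorphism group of a II$_1$ factor}, arXiv:2403.20299.
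\bibitem[Ya]{Ya} S. Yamagami, \emph{C$^*$-tensor categories and free product bimodules}, J. Funct. Anal. 197 (2003).
\end{thebibliography}
\end{document}
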